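\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bg}{\bar g}
\newcommand{\tg}{\tilde g}
\newcommand{\bH}{\bar H}
\newcommand{\bA}{\bar A}
\newcommand{\tA}{\tilde A}
\newcommand{\bS}{\bar\Sigma}
\newcommand{\mb}{\mathfrak m_{_B}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title[Bartnik mass and static references]{Bartnik mass and quasi-local energy with a general static reference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Miao conjectured that the Bartnik mass of a surface is at most the mass of a static reference space plus the Wang-Yau quasi-local energy measured against that space. We prove this, with its equality case, for static vacuum references with no symmetry and no smallness assumption, under explicit convexity conditions on the comparison surface. For axisymmetric references in Weyl form, one intrinsic pointwise condition suffices.

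The main ingredient is a comparison theorem which shows that convexity of the boundary of a static vacuum manifold propagates to infinity. As applications, we obtain a localized Penrose inequality with a general static reference and a formula for the variation of the Bartnik mass.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove an inequality between two notions of quasi-local mass that was conjectured by Lu and Miao \cite[Conjecture 4.1]{LM2}.

By a \emph{static exterior} $(M,\bg,N)$ we mean a smooth, connected, orientable, complete Riemannian $3$-manifold, with one asymptotically flat end and compact connected boundary $\bS$, together with a function $N>0$ such that
\begin{equation}\label{eq-static}
\bar\nabla^2N=N\,\overline{\Ric},\qquad \bar\Delta N=0,\qquad N\to1\ \text{ at infinity}.
\end{equation}
We write $m$ for its ADM mass, $\nu$ for the unit normal to $\bS$ pointing into $M$, and $\bH$ for the mean curvature of $\bS$ with respect to $\nu$.

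Let $\Sigma$ be a closed surface with mean curvature $H>0$ in some $3$-manifold. Its Bartnik mass $\mb(\Sigma)$ \cite{Bartnik89} is the infimum of the ADM masses of its admissible extensions. These are the asymptotically flat $3$-manifolds of nonnegative scalar curvature whose boundary is isometric to $\Sigma$ and has mean curvature $H$, subject to a non-degeneracy condition. One requires either that there be no closed minimal surfaces, or that the boundary be outer minimizing. Our results hold for both choices.

If $\Sigma$ is identified with $\bS$ by an isometry, the Wang-Yau energy \cite{WY} of $\Sigma$ in reference to $(M,\bg,N)$, as defined by Chen-Wang-Wang-Yau \cite{CWWY}, is
\[
E(\Sigma)=\frac1{8\pi}\int_\Sigma N(\bH-H)\,d\sigma .
\]
Lu and Miao conjectured that, for a general static reference and under conditions on the surfaces that they left open,
\begin{equation}\label{eq-conj}
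\mb(\Sigma)\le m+E(\Sigma),
\end{equation}
with equality if and only if $H=\bH$ and $\mb(\Sigma)=m$. Our main result is

\begin{theo}\label{thm-main}
Let $(M,\bg,N)$ be a static exterior, and let $\bar\kappa$ be the smaller principal curvature of $\bS$. Suppose
\begin{enumerate}
\item[(i)] $\displaystyle \min_{\bS}\frac{N\bar\kappa+\p_\nu N}{N^2}>\max_{\bS}\frac{|\bar\nabla N|}{N^2}$; and
\item[(ii)] no geodesic segment of $(M,N^2\bg)$ meets $\bS$ orthogonally at both ends.
\end{enumerate}
Then \eqref{eq-conj} holds for every surface $\Sigma$ isometric to $\bS$ with $H>0$. Equality holds if and only if $H=\bH$ and $\mb(\Sigma)=m$.
\end{theo}

In $\R^3$, condition (i) says that $\bS$ is strictly convex, and (ii) then follows. In general, (ii) is weaker than asking that $\bS$ bound a totally convex region for $N^2\bg$. It is automatically preserved under deformations along which (i) holds (Proposition \ref{prop-ii}).

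The theorem applies to large convex surfaces in \emph{every} static end. It also applies in the strong field region: it covers every coordinate sphere outside a Schwarzschild horizon, and the non-symmetric static vacuum perturbations of these exteriors. See Remark \ref{rem-examples}.

For axisymmetric references we need much less. A \emph{Weyl exterior} is a static exterior on $\R^3\setminus D$, where $D$ is a smooth bounded domain of revolution with spherical boundary, given in cylindrical coordinates by
\begin{equation}\label{eq-weyl}
\bg=e^{-2U}\left[e^{2\beta}(d\rho^2+dz^2)+\rho^2d\varphi^2\right],\qquad N=e^U .
\end{equation}
Here $U$ is any axisymmetric Euclidean harmonic function tending to $0$ at infinity, and $\beta$ is determined by
\begin{equation}\label{eq-beta}
\beta_\rho=\rho\,(U_\rho^2-U_z^2),\qquad \beta_z=2\rho\,U_\rho U_z,\qquad \beta\to0\ \text{ at infinity}.
\end{equation}

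\begin{theo}\label{thm-weyl}
The conclusions of Theorem \ref{thm-main} hold for every Weyl exterior such that
\begin{equation}\label{eq-intrinsic}
KN-\Delta N>0\quad\text{on }\bS,
\end{equation}
where $K$ and $\Delta$ are the Gauss curvature and the Laplacian of $\bS$. No symmetry of $H$ is required.
\end{theo}

Condition \eqref{eq-intrinsic} says that the timelike cylinder over $\bS$ has positive scalar curvature. When $N=1$, it is the condition $K>0$ of Shi and Tam \cite{ST}. The two theorems lead to the following extension of the localized Penrose inequality of \cite{LM1}.

\begin{coro}\label{cor-penrose}
Let $(\Omega,g)$ be a compact, connected, orientable $3$-manifold with nonnegative scalar curvature and boundary $\Sigma\sqcup\Sigma_H$. Suppose $\Sigma$ has mean curvature $H>0$, the possibly empty surface $\Sigma_H$ is minimal, and $\Omega$ contains no other closed minimal surfaces. If $\Sigma$ is isometric to the boundary of a static exterior as in Theorem \ref{thm-main} or Theorem \ref{thm-weyl}, then
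\[
m+\frac1{8\pi}\int_\Sigma N(\bH-H)\,d\sigma\ \ge\ \sqrt{\frac{|\Sigma_H|}{16\pi}} .
\]
Equality holds if and only if $H=\bH$ and $m=\sqrt{|\Sigma_H|/16\pi}$.
\end{coro}

Inequality \eqref{eq-conj} is due to Shi-Tam \cite{ST} when the reference is $\R^3$. It is due to Lu-Miao \cite{LM1} for convex surfaces in Schwarzschild space with $\overline{\Ric}(\nu,\nu)\le0$. Chen \cite{Chen} treated spherically symmetric static references, including non-vacuum ones. All three proofs build an extension from Bartnik's quasi-spherical ansatz \cite{Bartnik93} along a convex foliation of the reference exterior; see also \cite{EMW}. We use the same construction, together with the monotonicity formula of \cite[Proposition 2.2]{LM1}.

The difficulty is to find the foliation. In \cite{LM1,Chen} it comes from the explicit form of the metric, and for a general reference its existence is a hypothesis in \cite[Section 4]{Chen}. We obtain it from the static equations. Set
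\[
\tg=N^2\bg,\qquad U=\log N .
\]
The left side of (i) is the least principal curvature of $\bS$ for $\tg$, and the right side is $\max_{\bS}|dU|_{\tg}$.

\begin{theo}\label{thm-comp}
Let $(M,\bg,N)$ satisfy {\rm (i)} and {\rm (ii)}, and let $\kappa$ lie strictly between the two sides of {\rm (i)}. Then the normal exponential map of $\tg$ is a diffeomorphism $\bS\times[0,\infty)\to M$. If $t$ is the $\tg$-distance to $\bS$ and $\tA$ is the $\tg$-shape operator of its level sets, then
\begin{equation}\label{eq-comp}
|dU|_{\tg}\ \le\ \frac{\kappa}{1+2\kappa t}\ <\ \tA\qquad\text{on }M .
\end{equation}
\end{theo}

The two inequalities in \eqref{eq-comp} depend on each other. Decay of $|dU|$ controls the curvature and keeps the level sets convex, while convexity of the level sets is what produces a barrier for $|dU|$. The elliptic estimate is global, so one cannot simply propagate the two bounds outward together. We get around this by sliding a family of barriers that become constant exactly where the comparison surfaces stop being convex. Theorem \ref{thm-weyl} uses a different foliation and rests on an inequality of Ma and Zhang \cite{MZ} for level sets of harmonic functions.

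The paper is organized as follows. In Section \ref{sec-ext} we construct extensions from a suitable foliation. In Section \ref{sec-comp} we prove Theorems \ref{thm-comp} and \ref{thm-main}, and in Section \ref{sec-weyl} we prove Theorem \ref{thm-weyl}. In Section \ref{sec-app} we prove Corollary \ref{cor-penrose}, discuss the variation of the Bartnik mass, and say what remains open.

\section{Extensions along a convex foliation}\label{sec-ext}

Let $(M,\bg,N)$ be a static exterior. By \cite{BS,KM}, its end has a chart in which, with $r=|x|$,
\begin{equation}\label{eq-af}
\bg=\Big(1+\frac{2m}r\Big)\delta+O(r^{-2}),\qquad N=1-\frac mr+O(r^{-2}),
\end{equation}
and these expansions may be differentiated any number of times. We fix such a chart. Then $\tg=\delta+O(r^{-2})$ and $|dU|=O(r^{-2})$. In terms of $\tg$ and $U$, equations \eqref{eq-static} take the well-known form
\begin{equation}\label{eq-harm}
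\widetilde{\Ric}=2\,dU\otimes dU,\qquad \tilde\Delta U=0 .
\end{equation}

Consider a surface $S\subset M$ with $\bg$-unit normal $\nu$, shape operator $\bA$ and mean curvature $\bH$. Let $L=K-\Delta$, formed with the metric induced by $\bg$. The Gauss equation and \eqref{eq-static} give $K=\det\bA-\overline{\Ric}(\nu,\nu)$ and $\Delta N=-\bH\p_\nu N-N\overline{\Ric}(\nu,\nu)$. Hence
\begin{equation}\label{eq-LN}
LN=N\det\bA+\bH\,\p_\nu N .
\end{equation}
For $\tg$, the unit normal is $\tilde\nu=N^{-1}\nu$ and the shape operator is $\tA=N^{-1}(\bA+\p_\nu U\,\mathrm{Id})$. Therefore
\begin{equation}\label{eq-LN2}
LN=N^3\big(\det\tA-(\p_{\tilde\nu}U)^2\big),\qquad \bH=N\big(\tr\tA-2\,\p_{\tilde\nu}U\big).
\end{equation}
We call $S$ \emph{$N$-convex} if $\bH>0$ and $LN>0$. By \eqref{eq-LN2}, this is equivalent to
\begin{equation}\label{eq-Nconvex}
\tA>0\qquad\text{and}\qquad\det\tA>(\p_{\tilde\nu}U)^2 .
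\end{equation}

\begin{prop}\label{prop-ext}
Suppose there is a smooth function $\tau:M\to[0,\infty)$ without critical points, with $\tau^{-1}(0)=\bS$, whose level sets are $N$-convex with respect to $\nabla\tau$, and such that
\begin{equation}\label{eq-tau}
|\tau-r|+r|\p(\tau-r)|+r^2|\p^2(\tau-r)|=o(r)\quad\text{as }r\to\infty .
\end{equation}
Let $H$ be a smooth positive function on $\bS$. Then $M$ carries an asymptotically flat, scalar flat metric $g$ with these properties:
\begin{enumerate}
\item[(a)] $g$ and $\bg$ induce the same metric on $\bS$, and $\bS$ has mean curvature $H$ for $g$;
\item[(b)] $(M,g)$ is foliated, starting from $\bS$, by closed surfaces of positive mean curvature;
\item[(c)] $\displaystyle \m(g)\le m+\frac1{8\pi}\int_{\bS}N(\bH-H)\,d\sigma$, with strict inequality unless $H=\bH$.
\end{enumerate}
Consequently, the conclusions of Theorem \ref{thm-main} hold for $(M,\bg,N)$.
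\end{prop}

\begin{rem}
The leaves are not required to have $K>0$ or $\bA>0$, and $\p_\nu N$ may change sign. This matters for the foliations used below.
\end{rem}

\begin{proof}
\emph{Step 1: the foliation near infinity.} Let $\chi$ be a smooth cutoff function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $r_0$, replace $\tau$ by $\tau+\chi(r/r_0)(r-\tau)$. By \eqref{eq-tau}, on $\{r\ge r_0\}$ the new function has no critical points and its level sets have $\tA=(1+o(1))r^{-1}$, uniformly as $r_0\to\infty$. Since $|dU|=O(r^{-2})$, they satisfy \eqref{eq-Nconvex}. So we may assume $\tau=r$ outside a compact set.

\medskip
\emph{Step 2: the equation.} Write $M=\bS\times[0,\infty)$ and $\bg=f^2d\tau^2+\gamma_\tau$, and denote the leaves by $\bS_\tau$. We look for $g$ of the form
\[
g=u^2f^2d\tau^2+\gamma_\tau,\qquad u>0,\qquad u|_{\tau=0}=\bH/H .
\]
The leaves have shape operator $\bA/u$ for $g$, so (a) and (b) will hold. By the formula for the variation of mean curvature and the Gauss equation, $g$ is scalar flat if and only if
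\begin{equation}\label{eq-u1}
\p_\tau\Big(\frac{\bH}u\Big)=L(uf)-\frac f{2u}\big(\bH^2+|\bA|^2\big).
\end{equation}
Since $u=1$ is a solution, this is equivalent to
\begin{equation}\label{eq-u2}
\bH\,\p_\tau u=fu^2\Delta u+2u^2\langle\nabla f,\nabla u\rangle+(u-u^3)Lf .
\end{equation}
As $\bH>0$, the equation is parabolic and has a solution for a short time.

To continue the solution, put $y=uf/N$. Then \eqref{eq-u1} reads
\[
\frac{\bH f}{N}\,\p_\tau y=y^2\big(N\Delta y+2\langle\nabla N,\nabla y\rangle\big)-y^3LN+By,
\]
where $B$ is a smooth function that does not depend on $y$. Fix a bounded interval of $\tau$. Because $LN>0$, we have $\p_\tau y\le Cy$ at a maximum of $y$ on a leaf. At a minimum we have $\p_\tau y\ge-C(y+y^3)$. Hence $u$ stays between two positive constants on the interval, and \eqref{eq-u2} is uniformly parabolic there. The Krylov-Safonov and Schauder estimates \cite{Lieberman} show that a smooth solution exists for all $\tau\ge0$.

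\medskip
\emph{Step 3: asymptotics.} Where $\tau=r$, use polar coordinates and set $s=\log r$. Let $\sigma$ be the unit round metric and $\sigma_s=r^{-2}\gamma_r$. By \eqref{eq-af}, the quantities $f$, $r\bH/2$ and $r^2Lf$ are all $1+O(r^{-1})$. The vector field $\p_\tau$ differs from $\p_r$ by a tangential field of length $O(r^{-2})$. So \eqref{eq-u2} becomes
\begin{equation}\label{eq-u3}
\p_su=\tfrac12a\,u^2\Delta_{\sigma_s}u+(u^2V_1+V_2)(u)+\tfrac12b\,(u-u^3).
\end{equation}
Here $V_1,V_2$ are vector fields on $S^2$, and $a-1$, $b-1$, $V_1$, $V_2$, $\sigma_s-\sigma$ are $O(e^{-s})$ together with all their derivatives.

Choose $C$ and a large $s_0$ so that $b\ge b_0(s):=1-Ce^{-s}>0$ for $s\ge s_0$. The positive solutions of $h'=\frac12b_0(h-h^3)$ satisfy
\[
1-h^{-2}=c\,\exp\Big(-\int_{s_0}^sb_0\Big),\qquad c<1 .
\]
They are supersolutions of \eqref{eq-u3} if $h>1$, and subsolutions if $h<1$. It follows that $w=e^s(u-1)$ is bounded.

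By \eqref{eq-u3}, $w$ solves a linear, uniformly parabolic equation whose coefficients are bounded and depend smoothly on $u$. Interior estimates on intervals of unit length bound all derivatives of $w$. Thus $g$ is asymptotically flat, and
\[
g-\bg=\frac{2w}r\,dr^2+O(r^{-2}),
\]
with the corresponding bounds on derivatives. For a tensor $h_{ij}=\phi\,x_ix_j/r^2$, the ADM integrand $(\p_jh_{ij}-\p_ih_{jj})x_i/r$ equals $2\phi/r$. Therefore
\begin{equation}\label{eq-limit}
\m(g)-m=\lim_{r\to\infty}\frac1{4\pi}\int_{S^2}w
=\lim_{\tau\to\infty}\frac1{8\pi}\int_{\bS_\tau}N\bH\Big(1-\frac1u\Big)\,d\sigma .
\end{equation}

\medskip
\emph{Step 4: monotonicity.} We have $\p_\tau N=f\p_\nu N$ and $\p_\tau d\sigma=f\bH\,d\sigma$. Using \eqref{eq-u1}, the symmetry of $L$, and \eqref{eq-LN}, we get
\begin{align*}
\frac d{d\tau}\int_{\bS_\tau}N\frac{\bH}u\,d\sigma
&=\int_{\bS_\tau}\Big[uf\,LN+\frac fu\big(\bH\p_\nu N+N\det\bA\big)\Big]d\sigma\\
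&=\int_{\bS_\tau}f\Big(u+\frac1u\Big)LN\,d\sigma .
\end{align*}
Subtract this from the same identity for $u=1$, integrate in $\tau$, and use \eqref{eq-limit}. The result is
\begin{equation}\label{eq-mass}
\m(g)=m+\frac1{8\pi}\int_{\bS}N(\bH-H)\,d\sigma-\frac1{8\pi}\int_M\frac{(u-1)^2}u\,LN\,dv_{\bg}.
\end{equation}
Since $LN>0$ on every leaf, and $u\not\equiv1$ unless $H=\bH$, this proves (c).

Finally, $(M,g)$ is admissible in both senses. It contains no closed minimal surface, by the maximum principle at the outermost leaf that such a surface would meet. Its boundary is outer minimizing, because the unit normal field of the foliation has positive divergence. So (c) gives \eqref{eq-conj}, with strict inequality if $H\not\equiv\bH$. If $H=\bH$, then $E(\Sigma)=0$, and equality means $\mb(\Sigma)=m$.
\end{proof}

\section{Convexity in a static exterior}\label{sec-comp}

In this section all geometric quantities refer to $\tg$, unless stated otherwise. We need two standard consequences of \eqref{eq-harm} (cf.\ \cite{Anderson} for the use of Bochner's formula in this setting).

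First, in dimension three a plane with unit normal $n$ has sectional curvature $\frac12\tilde R-\widetilde{\Ric}(n,n)=|dU|^2-2\,dU(n)^2$. Hence
\begin{equation}\label{eq-sec}
\sec\le|dU|^2 .
\end{equation}
Second, Bochner's formula gives $\frac12\tilde\Delta|dU|^2=|\tilde\nabla^2U|^2+2|dU|^4$. As $U$ is harmonic, we also have the refined Kato inequality $|\tilde\nabla^2U|^2\ge\frac32\big|\tilde\nabla|dU|\big|^2$. Together they show that $\psi=|dU|^{1/2}$ satisfies
\begin{equation}\label{eq-psi}
\tilde\Delta\psi\ge\psi^5\qquad\text{where }\psi>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-comp}]
By assumption, $|dU|<\kappa<\tA$ on $\bS$.

\medskip
\emph{Step 1: the barriers.} For $T>0$ and $0\le s\le T$, define
\[
Q(s)=1+2\kappa s-\frac{\kappa s^2}T,\qquad k_T=\frac{Q'}{2Q},\qquad
p_T=\frac{\sqrt{\kappa^2+\kappa/T}}{Q},\qquad \phi_T=\sqrt{p_T}.
\]
Since $2QQ''-(Q')^2=-4(\kappa^2+\kappa/T)$, we have
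\begin{equation}\label{eq-ode}
k_T'=-k_T^2-p_T^2,\qquad \phi_T'=-k_T\phi_T,\qquad \phi_T''+2k_T\phi_T'=\phi_T^5 .
\end{equation}
Moreover $k_T(0)=\kappa$, $k_T>0$ on $[0,T)$, and $k_T(T)=0$. Extend $p_T$ and $\phi_T$ to be constant on $[T,\infty)$. Then $\phi_T$ is $C^1$ and nonincreasing, and
\begin{equation}\label{eq-tail}
p_T(0)>\kappa,\qquad p_T\ge p_T(T)=\Big(\frac\kappa{T+\kappa T^2}\Big)^{1/2}.
\end{equation}
The function $p_T$ depends continuously on $T$ in the uniform norm. Let
\[
\mathcal T=\{\,T>0:\ |dU|\le p_T(t)\ \text{on }M\,\}.
\]
This set is closed in $(0,\infty)$. It contains all small $T$, by \eqref{eq-tail} and the boundedness of $|dU|$. We will show that it is open.

\medskip
\emph{Step 2: convexity up to distance $T$.} Let $t_c\in(0,\infty]$ be the supremum of those $s$ for which the normal exponential map $\mathcal E$ is a diffeomorphism from $\bS\times[0,s)$ onto $\{t<s\}$. We claim that
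\begin{equation}\label{eq-claim}
T\in\mathcal T\quad\Longrightarrow\quad t_c>T\ \text{ and }\ \tA>k_T(t)\ \text{ on }\{t\le T\}.
\end{equation}

Put $t_1=\min\{t_c,T\}$. Along a normal geodesic, let $\mu(s)$ be the least eigenvalue of $\tA$, for $s<t_1$. It is locally Lipschitz. The Riccati equation and \eqref{eq-sec} give $\mu'\ge-\mu^2-p_T^2$ almost everywhere, so that
\[
(\mu-k_T)'\ge-(\mu+k_T)(\mu-k_T).
\]
As $\mu(0)>k_T(0)$, we get $\mu>k_T\ge0$ on $[0,t_1)$. In particular, the Jacobi fields coming from $\bS$ do not decrease in length. So there is no focal point at $s=t_1$, and the inequality $\mu>k_T$ extends to $s=t_1$.

Suppose $t_c\le T$. Then $\mathcal E$ is a local diffeomorphism near $\bS\times[0,t_c]$. If it were injective on $\bS\times[0,t_c]$, compactness would make it injective on a larger cylinder, contrary to the definition of $t_c$. So $\mathcal E(x_1,t_c)=\mathcal E(x_2,t_c)$ for some $x_1\ne x_2$.

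Small neighborhoods of $(x_1,t_c)$ and $(x_2,t_c)$, intersected with $\{s<t_c\}$, have disjoint images. These images are one-sided neighborhoods of two smooth sheets through the same point, so the normals of the two sheets are opposite there. The two normal geodesics therefore join to form one geodesic that is orthogonal to $\bS$ at both ends. This contradicts (ii), and proves \eqref{eq-claim}.

\medskip
\emph{Step 3: the barrier is not touched.} Let $T\in\mathcal T$, so that $\psi\le\phi_T(t)$. Suppose equality holds at a point $q$. Then $q\notin\bS$ by \eqref{eq-tail}. Also $\psi(q)>0$, so $\psi$ is smooth near $q$.

If $t(q)<T$, then $t$ is smooth near $q$ and $\tilde\Delta t=\tr\tA>2k_T$, by \eqref{eq-claim}. Since $\phi_T'<0$ there, \eqref{eq-ode} gives
\[
\tilde\Delta\psi\le\phi_T''+\phi_T'\,\tilde\Delta t<\phi_T''+2k_T\phi_T'=\psi^5\qquad\text{at }q .
\]
If $t(q)>T$, then $q$ is a local maximum of $\psi$, and $\tilde\Delta\psi(q)\le0$.

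If $t(q)=T$, then $t$ is smooth near $q$, and $d\psi(q)=0$ because $\phi_T'(T)=0$. Moreover $\psi\le\psi(q)$ on $\{t\ge T\}$. So the Hessian of $\psi$ at $q$ is nonpositive on a half-space of directions, hence on all directions. Again $\tilde\Delta\psi(q)\le0$.

Each case contradicts \eqref{eq-psi}. Thus $|dU|<p_T(t)$ everywhere. Since $|dU|\to0$ at infinity and $p_T\ge p_T(T)>0$, the difference has a positive lower bound on $M$. Hence $\mathcal T$ is open.

\medskip
\emph{Step 4: conclusion.} We have shown that $\mathcal T=(0,\infty)$. By \eqref{eq-claim}, $t_c=\infty$. Letting $T\to\infty$ gives $|dU|\le k(t)$, where $k(s)=\kappa/(1+2\kappa s)$. Since $k'=-k^2-k^2$ and $k(0)=\kappa$, the Riccati comparison of Step 2 gives $\tA>k(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We apply Proposition \ref{prop-ext} with $\tau=t$. By Theorem \ref{thm-comp}, $t$ is smooth, has no critical points, and its level sets satisfy \eqref{eq-Nconvex}. It remains to check \eqref{eq-tau}.

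Since $\tg\to\delta$, we have $t/r\to1$, and so $|dU|\le C(1+t)^{-2}$. With $\mu$ as above, \eqref{eq-comp} gives
\[
(1/\mu)'\le1+\frac{|dU|^2}{\mu^2}\le1+\frac{C}{(1+t)^2}.
\]
Hence $\tA\ge(t+C)^{-1}$. On the other hand, $\widetilde{\Ric}\ge0$ implies $\tr\tA\le2/t$. It follows that $\tA=t^{-1}\mathrm{Id}+O(t^{-2})$, and so $\tilde\nabla^2t^2=2\tg+O(r^{-1})$.

The Christoffel symbols of $\tg$ are $O(r^{-3})$, so $\p^2(t^2-r^2)=O(r^{-1})$. Integrating along coordinate rays, we get $\p(t^2-r^2)=O(\log r)$ and $t^2-r^2=O(r\log r)$. These estimates imply \eqref{eq-tau}.
\end{proof}

We next explain how to verify condition (ii). Consider static exteriors on a fixed manifold $M$, with the topology given by $C^2$ convergence of $(\bg,N)$ on compact sets together with the norm $\sup\sum_{j\le2}r^j|\p^j\,\cdot\,|$ on the end.

\begin{prop}\label{prop-ii}
\begin{enumerate}
\item[(a)] Condition {\rm (ii)} holds if there is a function $\Phi$ with $\tilde\nabla^2\Phi>0$ on $M$ and $\p_\nu\Phi\ge0$ on $\bS$.
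\item[(b)] Among static exteriors satisfying {\rm (i)}, those satisfying {\rm (ii)} form an open and closed set.
\end{enumerate}
\end{prop}

\begin{proof}
Along a geodesic violating (ii), the derivative of $\Phi$ would be strictly increasing, nonnegative at the start and nonpositive at the end. This proves (a).

Suppose (i) and (ii) hold, and let $\Phi=(1+t)^2$. By \eqref{eq-comp}, $\tilde\nabla^2\Phi\ge c\,\tg$ for some $c>0$. Also $\p_\nu\Phi>0$ on $\bS$, and $|d\Phi|=O(r)$. The same $\Phi$ therefore satisfies the hypotheses of (a) for all nearby exteriors.

Suppose instead that (ii) fails. Then some normal geodesic returns to $\bS$ transversally, and the same is true for all nearby exteriors. By Theorem \ref{thm-comp}, those among them that satisfy (i) cannot satisfy (ii).
\end{proof}

\begin{rem}\label{rem-examples}
Here are two classes of references covered by Theorem \ref{thm-main}.

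(1) Take any static end, with the chart \eqref{eq-af}. There are constants $r_0$ and $C$ such that the following holds for $r_1\ge r_0$. If a closed surface encloses $\{r\le r_1\}$ and has Euclidean principal curvatures at least $Cr_1^{-2}$, then its exterior satisfies (i) and (ii). Indeed, (i) follows from $\tg-\delta=O(r^{-2})$ and $|dU|=O(r^{-2})$, and (ii) follows by taking $\Phi=r^2$.

(2) For Schwarzschild space of mass $m>0$, with area radius $\varrho$, one has $\tg=d\varrho^2+\varrho(\varrho-2m)\sigma$. On a coordinate sphere, (i) reads $\varrho-m>m$. So it holds precisely outside the horizon, and (ii) holds with $\Phi=\varrho^2$. By Proposition \ref{prop-ii}, the theorem applies to the whole connected component of these exteriors in the set defined by (i). It also applies to the nearby non-symmetric static vacuum metrics constructed in \cite{AAEH}.
\end{rem}

\section{Axisymmetric references}\label{sec-weyl}

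We use the three-dimensional case of a theorem of Ma and Zhang. We include the computation for completeness. In this section $\Delta_0$ is the Euclidean Laplacian and $K_0$ denotes Euclidean Gauss curvature.

\begin{lemma}[\cite{MZ}]\label{lem-MZ}
Let $v$ be a harmonic function without critical points on an open subset of $\R^3$. If its level sets have $K_0>0$, then $\Delta_0\sqrt{K_0}\le0$.
\end{lemma}

\begin{proof}
Let $\mathsf M$ be the Hessian of $v$ and $\mathsf C$ its cofactor matrix. Then $G:=\mathsf C(\nabla v,\nabla v)=|\nabla v|^4K_0$. At a given point, rotate the coordinates and scale $v$ so that $\nabla v=e_3$ and $v_{12}=0$. Put $a=v_{11}$, $b=v_{22}$, $p=v_{13}$, $q=v_{23}$ and $c=v_{33}=-a-b$, so that $G=ab>0$. From $\mathsf M\mathsf C=(\det\mathsf M)\mathrm{Id}$ and $\Delta_0v=0$, we obtain at this point
\begin{align*}
G_k&=b\,v_{11k}+a\,v_{22k}+2\delta_{k3}(abc-bp^2-aq^2),\\
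\Delta_0G&=2\sum_k(v_{11k}v_{22k}-v_{12k}^2)+4\sum_{i,j}\mathsf C_{ij}v_{ij3},
\end{align*}
where
\begin{align*}
\sum_{i,j}\mathsf C_{ij}v_{ij3}={}&(bc-ab-q^2)v_{113}+(ac-ab-p^2)v_{223}+2pq\,v_{123}\\
&+2bp\,(v_{111}+v_{122})+2aq\,(v_{112}+v_{222}).
\end{align*}
Since $\sqrt{K_0}=G^{1/2}|\nabla v|^{-2}$, we have, with $\xi=(p,q,c)$,
\[
\frac{\Delta_0\sqrt{K_0}}{\sqrt{K_0}}=\frac{\Delta_0G}{2G}-\frac{|\nabla G|^2}{4G^2}-\frac{2\,\xi\cdot\nabla G}G+8|\xi|^2-2|\mathsf M|^2 .
\]
Substituting and completing squares, we find that the right side is the negative of
\begin{align*}
&\Big(\frac{v_{111}}{2a}-\frac{v_{122}}{2b}-2p\Big)^2+\Big(\frac{v_{222}}{2b}-\frac{v_{112}}{2a}-2q\Big)^2\\
&+\Big(\frac{v_{113}}{2a}-\frac{v_{223}}{2b}+a-b-\frac{p^2}a+\frac{q^2}b\Big)^2\\
&+\frac{(v_{122}-2bp)^2+(v_{112}-2aq)^2+(v_{123}-2pq)^2}{ab}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weyl}]
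The Cartesian coordinates associated with $(\rho,\varphi,z)$ form a chart of the type \eqref{eq-af}, and $\tg=e^{2\beta}(d\rho^2+dz^2)+\rho^2d\varphi^2$.

We first express $N$-convexity in Euclidean terms. Let $S$ be a surface of revolution with Euclidean unit normal $n=n_1\p_\rho+n_2\p_z$. Let $\kappa_1$ be the Euclidean curvature of its meridians, and let $\kappa_2=n_1/\rho$ be its other principal curvature. The eigenvalues of $\tA$ are
\[
e^{-\beta}(\kappa_1+\p_n\beta)\qquad\text{and}\qquad e^{-\beta}\kappa_2 .
\]
By \eqref{eq-beta},
\[
\kappa_2\,\p_n\beta-(\p_nU)^2=n_1^2(U_\rho^2-U_z^2)+2n_1n_2U_\rho U_z-(n_1U_\rho+n_2U_z)^2=-U_z^2 .
\]
Together with \eqref{eq-LN2}, this gives
\begin{equation}\label{eq-key}
LN=N^3e^{-2\beta}\,\big(K_0-U_z^2\big).
\end{equation}
The identity extends to the axis by continuity. By \eqref{eq-Nconvex}, a Euclidean convex surface of revolution with $\sqrt{K_0}>|U_z|$ is $N$-convex.

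By \eqref{eq-intrinsic} and \eqref{eq-key}, we have $\sqrt{K_0}>|U_z|$ on $\p D$. In particular, $D$ is strictly convex. Let $v$ be the Euclidean harmonic function on $\R^3\setminus D$ with $v=1$ on $\p D$ and $v\to0$ at infinity. It is axisymmetric, and $v=c_0/r+O(r^{-2})$ with $c_0>0$. Its distant level sets are therefore strictly convex.

By the theorem of Gabriel and Lewis \cite{Gabriel,Lewis}, the capacitary function of a convex ring has no interior critical points, and its level sets have positive Gauss curvature. We apply this between $\p D$ and a distant level set of $v$, and use the Hopf lemma on $\p D$. It follows that $v$ has no critical points and that $K_0>0$ on all its level sets.

The function $U_z$ is harmonic. So by Lemma \ref{lem-MZ}, both functions $\sqrt{K_0}\pm U_z$ are superharmonic on $\R^3\setminus D$. They are positive on $\p D$ and tend to $0$ at infinity, so they are positive everywhere by the strong minimum principle. Thus every level set of $v$ is $N$-convex. The function $\tau=c_0(v^{-1}-1)$ satisfies \eqref{eq-tau}, and Proposition \ref{prop-ext} completes the proof.
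\end{proof}

\section{Localized Penrose inequality and variation of the Bartnik mass}\label{sec-app}

\begin{proof}[Proof of Corollary \ref{cor-penrose}]
We argue as in \cite{LM1}. Let $g'$ be the metric on $M$ given by Proposition \ref{prop-ext}, and glue $(M,g')$ to $(\Omega,g)$ along $\Sigma$. The induced metrics and the mean curvatures agree there.

The surface $\Sigma_H$ is outer minimizing in the glued manifold. Indeed, by property (b) of the proposition, any surface enclosing $\Sigma_H$ can be replaced by one in $\Omega$ without increasing its area. A least area enclosing surface in $\Omega$ avoids $\Sigma$ because $H>0$. It is therefore minimal, and so it equals $\Sigma_H$.

The Riemannian Penrose inequality holds for manifolds with nonnegative scalar curvature and an outer minimizing minimal boundary, in the presence of a corner with matching mean curvatures \cite[Proposition 3.1]{MM}. If $\Sigma_H$ is empty, we use the positive mass theorem with corners \cite{Miao02} instead. In either case,
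\[
\sqrt{|\Sigma_H|/16\pi}\le\m(g')\le m+E(\Sigma).
\]
The second inequality is strict unless $H=\bH$, which gives the equality statement.
\end{proof}

We now turn to the two consequences of \eqref{eq-conj} that motivated the conjecture in \cite{LM2}. Call a static exterior a \emph{minimizing extension} of $\Sigma$ if $\bS$ is isometric to $\Sigma$, $\bH=H$, and $m=\mb(\Sigma)$.

The first consequence is immediate. Suppose $\Sigma$ has a minimizing extension covered by Theorem \ref{thm-main} or \ref{thm-weyl}. Then
\[
\mb(\Sigma)=\min\big\{\,m+E(\Sigma)\,\big\},
\]
where the minimum is over all references covered by these theorems and all isometries $\Sigma\to\bS$. It is attained only at minimizing extensions.

The second is a formula for the derivative of $\mb$. Miao \cite{Miao07} derived it assuming that all nearby surfaces have minimizing extensions, depending smoothly on the surface. Lu and Miao \cite[Theorem 4.1]{LM2} removed this assumption for Schwarzschild data, and their argument now applies in general.

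\begin{coro}\label{cor-var}
Let $\{\Sigma_s\}$ be a smooth family of surfaces with positive mean curvature, moving with normal speed $\eta$ in a $3$-manifold of scalar curvature $R\ge0$. Suppose $\Sigma_0$ has a minimizing extension $(M,\bg,N)$ satisfying {\rm (i)} and {\rm (ii)}. Suppose also that this static metric continues across $\bS$, and that the isometry $\Sigma_0\to\bS$ extends to a smooth family of isometric embeddings $X_s$ of $\Sigma_s$ into the continuation. Then
\[
\mb(\Sigma_s)\le\mb(\Sigma_0)+\frac s{16\pi}\int_{\Sigma_0}N\big(|A-\bA|^2+R\big)\eta\,d\sigma+o(s),
\]
where $A$ is the shape operator of $\Sigma_0$. In particular, if $\mb(\Sigma_s)$ is differentiable at $s=0$, its derivative is the coefficient of $s$.
\end{coro}

\begin{proof}
For small $|s|$, the exterior of $X_s(\Sigma_s)$ satisfies (i) by continuity. It satisfies (ii) by Proposition \ref{prop-ii}(a), applied to $\Phi=(1+t)^2$, where $t$ is the signed $\tg$-distance to $\bS$. By Theorem \ref{thm-main},
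\[
\mb(\Sigma_s)\le m+E(\Sigma_s),
\]
with equality at $s=0$. Since $H=\bH$ at $s=0$ and $\bg$ is scalar flat, \cite[Formula 2.1]{LM2} gives
\[
\frac d{ds}\Big|_{s=0}E(\Sigma_s)=\frac1{16\pi}\int_{\Sigma_0}N\big(|A-\bA|^2+R\big)\eta\,d\sigma .
\]
The inequality follows. Applying it for both signs of $s$ gives the last assertion.
\end{proof}

We end with what is not proved here. We do not know whether (ii) follows from (i). Nor do we know whether, in the absence of symmetry, $N$-convexity of $\bS$ alone implies \eqref{eq-conj}. A positive answer to the second question would contain Theorems \ref{thm-main} and \ref{thm-weyl}. It would also contain the Schwarzschild theorem of \cite{LM1}, which allows surfaces with nearly flat parts that fail (i). Finally, the existence of minimizing extensions is a separate problem, which we do not address; see \cite{AH} for local results.

\end{document}
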